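\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[margin=29mm]{geometry}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\eps}{\varepsilon}
\DeclarePairedDelimiter{\ceil}{\lceil}{\rceil}
\DeclarePairedDelimiter{\floor}{\lfloor}{\rfloor}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\title[Arithmetic-Progression Divisor Covers]{Pairwise Intersecting Residue Classes and Arithmetic-Progression Divisor Covers}
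\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
A set of positive integers has the $n$-divisor property if it contains
a multiple of each of $1,\ldots,n$. Umans and Wang showed that
arithmetic progressions with this property, of length at most
$n^{2\beta}$ and with terms at most $\exp(n^\alpha)$, would lead to
faster polynomial factorization if $\alpha,\beta<1/2$. He and Sahai
ruled out such progressions for $\beta<3/8$.

Our main tool is a Helly-type theorem. If residue classes modulo a
positive proportion of the primes in $(P,2P]$ meet pairwise in an
interval of length $P^{2-\delta}$, then for large $P$ they all pass
through one point of that interval.

We deduce that a progression with the $n$-divisor property and with
terms at most $\exp((1-\eps)\sqrt n)$ has length at least $n^{1-o(1)}$.
This raises the known exponent $3/4$ to the optimal value $1$. For terms
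at most $\exp(n^\alpha)$ with $\alpha<1/2$, the loss is only a power of
$\log n$. Hence the arithmetic-progression version of the Umans--Wang
conjecture is false for all $\alpha,\beta<1/2$.
\end{abstract}
\maketitle

\section{Introduction}

Let $n$ be a positive integer. A finite set of positive integers has
the \emph{$n$-divisor property} if each of $1,\ldots,n$ divides one of
its members. Umans and Wang~\cite{UW} asked how small such a set can be
when it has additive structure and its members are not too large.

For positive integers $a,b,L$, the progression
$\{a+bx:0\le x<L\}$ has \emph{length} $L$ and \emph{height} $a+b(L-1)$.
For $H\ge n$, let $\lambda(n,H)$ be the least length of a progression
of height at most $H$ with the $n$-divisor property. The progression
$\{1,\ldots,n\}$ shows that $\lambda(n,H)\le n$. Every prime up to $n$
divides the product of the terms, so
$\lambda(n,H)\ge(1-o(1))n/\log H$.

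The question comes from the complexity of factoring. The algorithm of
Kedlaya and Umans~\cite{KU} factors a polynomial over a finite field
with exponent $3/2$ in the degree. The Strong $(\alpha,\beta)$-Divisor
Conjecture of~\cite{UW} asks for a set of differences $S-T$ with the
$n$-divisor property, where $S$ and $T$ are generalized arithmetic
progressions with about $n^\beta$ members, each at most
$\exp(n^\alpha)$. Umans and Wang proved that it would lower the
exponent $3/2$ if $\alpha=\beta<1/2$, and would give the exponent $4/3$
if $\alpha=\beta=1/3$. They singled out the following sufficient
statement, which they call the Arithmetic Progression
Version~\cite[Proposition~3.4]{UW}. It depends on the pair
$(\alpha,\beta)$.

\begin{conjecture}[Umans--Wang~\cite{UW}]\label{conj:ap}
For infinitely many $n$, some arithmetic progression of length at most
$n^{2\beta}$ and height at most $\exp(n^\alpha)$ has the $n$-divisor
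property.
\end{conjecture}

He and Sahai~\cite{HS} proved that
\[
\lambda(n,H)\ge\left(\sqrt{\frac8{27}}-o(1)\right)
\frac{n^{3/4}}{\sqrt{\log n}}
\qquad\text{if }\log H=o(\sqrt n).
\]
This refutes Conjecture~\ref{conj:ap} for $\alpha<1/2$ and $\beta<3/8$.
It leaves open the range $3/8\le\beta<1/2$, in which the conjecture
would still improve the exponent $3/2$. Our first result determines the
exponent of $\lambda(n,H)$, under a weaker assumption on the height.

\begin{theorem}\label{thm:divisor}
Fix $0<\eps<1$ and $0<\alpha<1/2$. For all sufficiently large $n$,
\begin{equation}\label{eq:large-height}
\lambda\bigl(n,\exp((1-\eps)\sqrt n)\bigr)
\ge n\exp\bigl(-20\sqrt{\log n\log\log n}\bigr)
\end{equation}
and
\begin{equation}\label{eq:small-height}
\lambda\bigl(n,\exp(n^\alpha)\bigr)
\ge\frac{n}{4(\log n)^{70/(1-2\alpha)}}.
\end{equation}
In particular, $\lambda(n,H)=n^{1-o(1)}$ uniformly for
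$n\le H\le\exp((1-\eps)\sqrt n)$.
\end{theorem}

\begin{corollary}\label{cor:divisor}
Let $0<\alpha<1/2$. Conjecture~\ref{conj:ap} holds if and only if
$\beta\ge1/2$. The same is true when its two bounds are relaxed to
$n^{2\beta+o(1)}$ and $\exp(n^{\alpha+o(1)})$.
\end{corollary}

So the conjecture fails in the whole range $\alpha,\beta<1/2$. At these
heights no progression improves on $\{1,\ldots,n\}$ by more than a
power of $\log n$.

Behind Theorem~\ref{thm:divisor} lies an intersection problem. Call a
family of residue classes \emph{intersecting in} an integer interval
$J$ if any two of its members, equal or not, have a common element in
$J$. As He and Sahai observed, the indices $x$ with $p\mid a+bx$ form a
residue class for each prime $p\nmid b$, and the $n$-divisor property
makes the classes with $p\le\sqrt n$ intersecting in $[0,L-1]$.

Consider $r$ classes with distinct prime moduli in $(P,2P]$ that are
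intersecting in $J$. The argument of~\cite{HS}, which is in the spirit
of de Bruijn and Erd\H os~\cite{BE}, gives them a common point when
$|J|$ is at most a small multiple of $P\sqrt r$, and hence only for
$|J|<P^{3/2}$. It uses just the sizes of the classes and the fact that
two of them meet once, and finite projective planes show that these
facts give no more. Our second result reaches lengths $P^{2-o(1)}$.

\begin{theorem}\label{thm:helly}
Let $P$ exceed a suitable absolute constant, let $0<\theta\le1/\log P$,
and let $\cP$ be a set of at least $\theta P$ primes in $(P,2P]$.
Suppose that the classes $a_p+p\Z$, $p\in\cP$, are intersecting in an
integer interval $J$ with
\[
|J|\le P^2\exp\bigl(-28\sqrt{\log P\log(1/\theta)}\bigr).
\]
Then some element of $J$ lies in all of these classes.
\end{theorem}

The exponent $2$ is best possible. For $P>4$, the classes $p\Z$ with
$P<p\le2P$ are intersecting in $(P^2,4P^2]$, and no three of them meet
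there.

The proof has a local part and a global part. If $p$ and $q$ are close
and their classes meet in a short interval starting at $0$, then
$p-q$ divides $a_p-a_q$ for suitable representatives. On a short
interval of primes, $p\mapsto a_p$ therefore behaves like a
pseudo-polynomial in the sense of Hall~\cite{Hall}, and the points
$(p,a_p)$ occupy at most $\ell$ classes modulo each prime $\ell$. Many
of them must then lie on an algebraic curve $F(X,Y)=0$. This is the
inverse sieve phenomenon of Helfgott and Venkatesh~\cite{HV}. We prove
the form we need by applying Siegel's lemma to a small representative
subset, an idea used by Walsh~\cite{Walsh}; see also Perelli and
Zannier~\cite{PZ}.

We then compare two short intervals whose ratio is close to a quotient
of small primes. Graphs of this kind were used to pass from local to
global structure by Matom\"aki, Radziwi\l\l{} and Tao~\cite{MRT}. Here
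the two curves differ by a linear map that fixes the line $X=0$
pointwise, so $F(0,Y)$ is constant up to scalars on each component of
the graph. Pl\"unnecke's inequality supplies a large component. We thus
obtain a single polynomial $G$, of small degree and height, with
$p\mid G(a_p)$ for many $p$. Both theorems follow from this.

The polynomial $G$ is constructed in Section~\ref{sec:prelim}, after
the standard tools are stated. Theorem~\ref{thm:helly} is proved in
Section~\ref{sec:helly}, and Theorem~\ref{thm:divisor} in
Section~\ref{sec:divisor}.

\section{Notation and preliminaries}\label{sec:prelim}

The letters $p,q,\ell$ are reserved for primes, and $\log$ is the
natural logarithm. For an integer interval $J$, the number of its
elements is $|J|$. For a polynomial $F$, we write $\deg F$ for its
total degree and $\norm F$ for the sum of the absolute values of its
coefficients. For $A,B\subset\Z$, the sumset is $A+B$, and $kB$ is the
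$k$-fold sumset of $B$. We use the prime number theorem freely. We also
use B\'ezout's theorem in the following form: two polynomials of degree
at most $D$ with no common nonconstant factor in $\Q[X,Y]$ have at most
$D^2$ common zeros.

\begin{lemma}[{Siegel; Mahler; see \cite[Sections~1.6 and~2.9]{BG}}]
\label{lem:siegel}
\leavevmode

\textup{(i)} A system of $m\ge1$ homogeneous linear equations in
$M\ge2m$ unknowns, with integer coefficients of absolute value at most
$B\ge1$, has a nonzero integer solution with all entries at most $MB$
in absolute value.

\textup{(ii)} If $0\ne F\in\Z[X,Y]$ has degree at most $D$ and $F_1$
divides $F$ in $\Z[X,Y]$, then $\norm{F_1}\le4^D\norm F$.
\end{lemma}

Part (ii) follows from the inequalities
$\mathrm M(E)\le\norm E\le4^D\mathrm M(E)$ for the Mahler measure of a
polynomial $E(X,Y)$ of degree at most $D$, since $\mathrm M$ is
multiplicative and is at least $1$ on nonzero integer polynomials.

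\begin{lemma}[{The large sieve; Montgomery--Vaughan~\cite{MV}}]
\label{lem:sieve}
Let $\cA$ be a nonempty subset of an interval of at most $V$ integers,
and let $\nu(\ell)$ be the number of classes modulo $\ell$ that contain
no element of $\cA$. For $Q\ge1$,
\[
\sum_{\ell\le Q}\frac{\nu(\ell)}{\ell}\le\frac{V+Q^2}{|\cA|}.
\]
\end{lemma}

\begin{lemma}[{Pl\"unnecke; see \cite[Section~6.5]{TV}}]
\label{lem:plunnecke}
Let $A,B\subset\Z$ be finite and nonempty. If $|A+B|\le\gamma|A|$, then
$|kB|\le\gamma^k|A|$ for every positive integer $k$.
\end{lemma}

The next observation is the first step of the incidence argument of He
and Sahai.

\begin{lemma}[{He--Sahai~\cite{HS}}]\label{lem:pencil}
Let $|J|\le P^2$, and let $r$ classes with distinct prime moduli
greater than $P$ pass through $x_0\in J$. If a class modulo $q$ meets
each of them in $J$ and $r>|J|/q+1$, then it contains $x_0$.
\end{lemma}

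\begin{proof}
Two of the $r$ classes have no common point in $J$ other than $x_0$,
because the product of their moduli exceeds $|J|$. A class that avoids
$x_0$ therefore meets them in $r$ distinct points of $J$. But a class
modulo $q$ has at most $|J|/q+1$ points in $J$.
\end{proof}

For the rest of this section, let $P,\theta,K$ be positive real numbers
with
\begin{equation}\label{eq:range}
\log P\le1/\theta\le K\le P^{1/14}.
\end{equation}
We assume that $P$, and hence $K$, exceeds a sufficiently large
absolute constant. Let $\cP$ be a set of at least $\theta P$ primes in
$(P,2P]$, and suppose that
\begin{equation}\label{eq:hypothesis}
\text{the classes $a_p+p\Z$, $p\in\cP$, are intersecting in }
[0,P^2/K^{14}]\cap\Z.
\end{equation}
Put
\[
W=K^{12},\qquad N=P/W\ge K^2,\qquad D=\ceil{5K^3}\le6K^3.
\]
Let $\cU$ be the set of primes in $(K,2K]$, and let $\cL$ be the set of
primes in $(K^6/2,K^6]$. These sets are disjoint, and
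\begin{equation}\label{eq:prime-counts}
|\cU|\ge\frac K{2\log K},\qquad |\cL|\ge\frac{K^6}{13\log K}.
\end{equation}
A product of at least $|\cL|/2$ distinct members of $\cL$ is at least
$\exp(5K^6/26)$, whereas $P^{5D}\le\exp(30K^4)$ by \eqref{eq:range}.
Hence, for an integer $R$,
\begin{equation}\label{eq:vanishing}
|R|\le P^{5D}\ \text{ and }\
|\{\ell\in\cL:\ell\mid R\}|\ge|\cL|/2
\quad\Longrightarrow\quad R=0.
\end{equation}

Divide the integers of $(P,2P]$ into the intervals
\[
I_i=\{y\in(P,2P]\cap\Z:\floor{N\log y}=i\},
\]
and put $\cP_i=\cP\cap I_i$. At most $N\log2+2\le N$ of these intervals
are nonempty. We shall use several times the inequality
\begin{equation}\label{eq:log}
y'-y\le y'\log(y'/y)\qquad(0<y\le y').
\end{equation}
It shows that two elements of $I_i$ differ by at most $2P/N=2W$, so
$|I_i|\le3W$. Let
\[
\cR=\{i:|\cP_i|\ge\theta W/2\}.
\]
The sets $\cP_i$ with $i\notin\cR$ contain at most $\theta P/2$ primes
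in total. Consequently
\begin{equation}\label{eq:rich}
|\cR|\ge\theta N/6.
\end{equation}

For $u\in\cU$, put $\sigma(u)=\floor{N\log u}$. A \emph{link} is a
quadruple $(i,j,u,v)\in\cR^2\times\cU^2$ with
\[
i+\sigma(u)=j+\sigma(v).
\]
In particular, $(i,i,u,u)$ is always a link. Let $\Gamma$ be the graph
on $\cR$ in which $i$ and $j$ are adjacent if some $(i,j,u,v)$ is a
link.

\begin{lemma}\label{lem:links}
The representatives $a_p$, for $p\in\bigcup_{i\in\cR}\cP_i$, can be
chosen so that $|a_p|\le4P$ and the following holds. For every link
$(i,j,u,v)$ there is an integer $c$ with $|c|\le3K$ such that
\begin{equation}\label{eq:link}
(up,ua_p)-(vq,ua_q-cq)\in(up-vq)\Z^2
\qquad(p\in\cP_i,\ q\in\cP_j).
\end{equation}
For the link $(i,i,u,u)$ one has $c=0$.
\end{lemma}

\begin{proof}
Let $p,q\in\cP$ and let $u,v$ be positive integers. By
\eqref{eq:hypothesis}, for any representatives $a_p,a_q$ there are
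integers $x,s,t$ with
\[
x=a_p+ps=a_q+qt,\qquad 0\le x\le P^2/K^{14}.
\]
Solving for $s$ and $t$ gives
$vs-ut=x(vq-up)/(pq)+ua_q/q-va_p/p$. Thus
\begin{equation}\label{eq:near}
\left|(vs-ut)-\left(u\frac{a_q}q-v\frac{a_p}p\right)\right|
\le\frac{|up-vq|}{K^{14}}.
\end{equation}

For each $i\in\cR$, fix $p_i\in\cP_i$, take $0\le a_{p_i}<p_i$, and put
$\omega_i=a_{p_i}/p_i\in[0,1)$. Let $p\in\cP_i$. By \eqref{eq:near}
with $q=p_i$ and $u=v=1$, the number $a_p/p-\omega_i$ is within
$2W/K^{14}=2/K^2$ of an integer. After adding a multiple of $p$ to
$a_p$, we have
\begin{equation}\label{eq:representatives}
|a_p/p-\omega_i|\le2/K^2\qquad(p\in\cP_i).
\end{equation}
In particular, $|a_p|\le2p\le4P$. Fix these representatives.

Now let $(i,j,u,v)$ be a link, and let $p\in\cP_i$ and $q\in\cP_j$.
Both $N\log(up)$ and $N\log(vq)$ lie in
$[i+\sigma(u),i+\sigma(u)+2)$. Since $up,vq\le4KP$, inequality
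\eqref{eq:log} gives $|up-vq|\le8KW$. By \eqref{eq:near} and
\eqref{eq:representatives},
\[
|(vs-ut)-(u\omega_j-v\omega_i)|
\le\frac8K+\frac{2(u+v)}{K^2}\le\frac{16}K<\frac12.
\]
So $c=vs-ut$ is the integer nearest to $u\omega_j-v\omega_i$. It does
not depend on $p$ or $q$, it satisfies $|c|\le3K$, and it is zero when
$i=j$ and $u=v$. Finally,
\[
ua_p-ua_q+cq=u(qt-ps)+(vs-ut)q=-s(up-vq).
\]
The left side of \eqref{eq:link} is therefore $(up-vq)(1,-s)$.
\end{proof}

We keep these representatives and write $z_p=(p,a_p)$. For the link
$(i,i,u,u)$, relation \eqref{eq:link} says that
\begin{equation}\label{eq:pseudo}
z_p-z_q\in(p-q)\Z^2\qquad(p,q\in\cP_i,\ i\in\cR).
\end{equation}

\begin{lemma}\label{lem:curve}
For every $i\in\cR$ there is a polynomial $F_i\in\Z[X,Y]$, irreducible
over $\Q$, with $\deg F_i\le D$ and $\norm{F_i}\le P^{2D}$, such that
the set
\[
\cA_i=\{p\in\cP_i:F_i(z_p)=0\}
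\]
has at least $\theta W/(4D)$ elements.
\end{lemma}

\begin{proof}
Put $m=\ceil{4K^6}$, and choose $q_1,\ldots,q_m,q$ independently and
uniformly from $\cP_i$. Let $\ell\in\cL$. At most $\ell$ of these $m+1$
entries can be alone in their class modulo $\ell$. By symmetry, the
probability that $q$ is congruent to none of $q_1,\ldots,q_m$ modulo
$\ell$ is at most $\ell/(m+1)\le1/4$. We may therefore fix
$q_1,\ldots,q_m$ so that this happens for at most a quarter of the
pairs $(q,\ell)\in\cP_i\times\cL$. Call $q\in\cP_i$ \emph{covered} if,
for at least half of the $\ell\in\cL$, it is congruent modulo $\ell$ to
some $q_h$. At least half of the members of $\cP_i$ are covered.

There are $M=\binom{D+2}2$ monomials in $X,Y$ of degree at most $D$,
and $2m\le M\le3^D$. At each $z_p$ they have absolute value at most
$(4P)^D$. Lemma~\ref{lem:siegel}(i) gives a nonzero $F\in\Z[X,Y]$ of
degree at most $D$ such that
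\[
F(z_{q_1})=\cdots=F(z_{q_m})=0,\qquad
\norm F\le M^2(4P)^D\le(36P)^D.
\]
If $q\equiv q_h\pmod\ell$, then $\ell\mid F(z_q)$ by \eqref{eq:pseudo}.
Also $|F(z_q)|\le(36P)^D(4P)^D\le P^{5D}$. Hence \eqref{eq:vanishing}
gives $F(z_q)=0$ for every covered $q$.

The polynomial $F$ has at most $D$ nonconstant irreducible factors in
$\Z[X,Y]$, and they are irreducible over $\Q$ by Gauss's lemma. One of
them, which we call $F_i$, vanishes at $z_q$ for at least
$|\cP_i|/(2D)\ge\theta W/(4D)$ primes $q\in\cP_i$.
Lemma~\ref{lem:siegel}(ii) gives $\norm{F_i}\le(144P)^D\le P^{2D}$.
\end{proof}

The next lemma shows that the restriction of $F_i$ to the line $X=0$
is preserved along the edges of $\Gamma$.

\begin{lemma}\label{lem:transfer}
For every $j\in\cR$, we have $|\cA_j|\ge\frac23|\cP_j|$, and $F_j(0,Y)$
is not the zero polynomial. If $i$ and $j$ are adjacent in $\Gamma$,
then $F_i(0,Y)$ and $F_j(0,Y)$ are rational multiples of each other.
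\end{lemma}

\begin{proof}
Fix a link $(i,j,u,v)$, take $c$ from Lemma~\ref{lem:links}, and define
the invertible linear map
\[
T(X,Y)=\left(\frac vuX,\ Y-\frac cuX\right).
\]
We first prove that
\begin{equation}\label{eq:transfer}
F_i(T(z_q))=0\quad\text{for at least $\tfrac23|\cP_j|$ primes }
q\in\cP_j.
\end{equation}

Let $\nu(\ell)$ be the number of classes modulo $\ell$ missed by
$\cA_i$. Lemma~\ref{lem:sieve}, with $V=3W$ and $Q=K^6=\sqrt W$, gives
\[
\sum_{\ell\in\cL}\frac{\nu(\ell)}\ell
\le\frac{4W}{|\cA_i|}\le\frac{16D}\theta.
\]
Call $(q,\ell)\in\cP_j\times\cL$ \emph{bad} if no $p\in\cA_i$ satisfies
$up\equiv vq\pmod\ell$. As $\ell\nmid uv$, the primes $q$ that form a
bad pair with $\ell$ lie in $\nu(\ell)$ classes modulo $\ell$. Each
class has at most $3W/\ell+1\le4W/\ell$ elements in $I_j$. So there are
at most $64WD/\theta$ bad pairs, and the number of $q\in\cP_j$ lying in
more than $|\cL|/2$ bad pairs is at most
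\[
\frac{128WD}{\theta|\cL|}
\le\frac{256D}{\theta^2|\cL|}\,|\cP_j|\le\frac13|\cP_j|.
\]
The last step uses $D/\theta^2\le6K^5$ and \eqref{eq:prime-counts}.

Let $q$ be any other member of $\cP_j$. The polynomial
$\widetilde F(X,Y)=u^DF_i(X/u,Y/u)$ has integer coefficients, so
\[
R=u^DF_i(T(z_q))=\widetilde F(vq,ua_q-cq)
\]
is an integer. If $(q,\ell)$ is not bad, choose $p\in\cA_i$ with
$\ell\mid up-vq$. Then \eqref{eq:link} gives
\[
R\equiv\widetilde F(up,ua_p)=u^DF_i(z_p)=0\pmod\ell.
\]
Since $v/u\le2$ and $|c|/u\le3$, both coordinates of $T(z_q)$ are at
most $10P$ in absolute value. Thus
$|R|\le(2K)^DP^{2D}(10P)^D\le P^{5D}$, and $R=0$ by
\eqref{eq:vanishing}. This proves \eqref{eq:transfer}.

For the link $(j,j,u,u)$, the map $T$ is the identity, and
\eqref{eq:transfer} reads $|\cA_j|\ge\frac23|\cP_j|$. If $F_j(0,Y)$
were zero, the irreducible polynomial $F_j$ would be a constant
multiple of $X$, which vanishes at no $z_q$. This proves the first two
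assertions.

For a general link, it follows that $F_i\circ T$ and $F_j$ have at
least $|\cP_j|/3\ge K^{11}/6>D^2$ common zeros. Both are irreducible
over $\Q$ and have degree at most $D$, so they are proportional by
B\'ezout's theorem. Since $T(0,Y)=(0,Y)$, setting $X=0$ gives the last
assertion.
\end{proof}

\begin{lemma}\label{lem:component}
Let $k=\ceil{\log N/\log K}$. Then $2\le k\le\log P/\log K$, and
$\Gamma$ has a connected component with at least $(\theta^2/96)^kN$
vertices.
\end{lemma}

\begin{proof}
The bounds on $k$ follow from $K^2\le N\le P/K$. Put
$\Sigma=\{\sigma(u):u\in\cU\}$. The set $\cR+\Sigma$ lies in an
interval of at most $2N\log2+3\le2N$ integers. By the definition of a
link, the sets $\cC+\Sigma$ are pairwise disjoint as $\cC$ runs over
the components of $\Gamma$. By \eqref{eq:rich}, some component $\cC$
therefore satisfies
\[
|\cC+\Sigma|\le\frac{2N}{|\cR|}\,|\cC|\le\frac{12}\theta\,|\cC|.
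\]
Lemma~\ref{lem:plunnecke} gives
\begin{equation}\label{eq:plunnecke}
|\cC|\ge(\theta/12)^k|k\Sigma|.
\end{equation}

By unique factorization, there are at least $|\cU|^k/k!$ distinct
products $u_1\cdots u_k$ with $u_h\in\cU$, and each determines the
element $\sigma(u_1)+\cdots+\sigma(u_k)$ of $k\Sigma$. If two products
determine the same element, their logarithms differ by less than $k/N$.
Both are at most $(2K)^k$, so by \eqref{eq:log} they differ by at most
$k(2K)^k/N$. As $K^k\ge N$, each element of $k\Sigma$ comes from at
most
\[
1+\frac{k(2K)^k}N\le\frac{2k(2K)^k}N\le\frac{(4K)^k}N
\]
products. Using \eqref{eq:prime-counts}, the bound $k!\le k^k$, and
$k\log K\le\log P\le1/\theta$, we obtain
\[
|k\Sigma|\ge\frac{|\cU|^k}{k!}\cdot\frac N{(4K)^k}
\ge\frac N{(8k\log K)^k}\ge(\theta/8)^kN.
\]
Together with \eqref{eq:plunnecke}, this proves the lemma.
\end{proof}

The following lemma is the form in which these results enter both
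theorems. Its conclusion does not depend on the representatives $a_p$.

\begin{lemma}\label{lem:rigidity}
Let $P$ be sufficiently large, let $\cP$ be a set of at least
$\theta P$ primes in $(P,2P]$, and assume \eqref{eq:range} and
\eqref{eq:hypothesis}. There is a nonzero $G\in\Z[Y]$ with
$\deg G\le K^4$ and $\norm G\le\exp(K^5)$ such that
\[
|\{p\in\cP:p\mid G(a_p)\}|\ge\theta^{4\log P/\log K}P.
\]
\end{lemma}

\begin{proof}
Take $k$ and the component $\cC$ from Lemma~\ref{lem:component}. By
Lemma~\ref{lem:transfer}, there is a primitive polynomial $G\in\Z[Y]$
such that $F_j(0,Y)=\kappa_jG(Y)$ for every $j\in\cC$, where $\kappa_j$
is a nonzero integer. Both $|\kappa_j|$ and $\norm G$ are at most
$P^{2D}$. In particular, $\norm G\le\exp(12K^4)\le\exp(K^5)$, and
$\deg G\le D\le K^4$.

Let $j\in\cC$ and $q\in\cA_j$. Reducing $F_j(q,a_q)=0$ modulo $q$ shows
that $q\mid\kappa_jG(a_q)$. At most $2D$ primes greater than $P$ divide
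$\kappa_j$. Hence $q\mid G(a_q)$ for at least
\[
\tfrac23|\cP_j|-2D\ge\tfrac12|\cP_j|\ge\theta W/4
\]
primes $q\in\cP_j$. Summing over $j\in\cC$, we find at least
\[
\frac\theta4\left(\frac{\theta^2}{96}\right)^kP
\ge\theta^{4k}P\ge\theta^{4\log P/\log K}P
\]
such primes. Here we used $\theta\le1/96$ and
$2\le k\le\log P/\log K$.
\end{proof}

\section{The intersection problem}\label{sec:helly}

\begin{proof}[Proof of Theorem~\ref{thm:helly}]
If $|J|\le P$, each class has exactly one point in $J$, and these
points coincide because the family is intersecting. Assume that
$|J|>P$, and translate $J$ and the classes so that $\min J=0$. Put
\[
K=\exp\bigl(2\sqrt{\log P\log(1/\theta)}\bigr).
\]
Then $P<|J|\le P^2/K^{14}$, so $K<P^{1/14}$. This forces
$\log(1/\theta)<\log P$, and hence $K\ge1/\theta$. Thus
\eqref{eq:range} and \eqref{eq:hypothesis} hold. Our choice of $K$
gives $\theta^{4\log P/\log K}=1/K$. Let $G$ be the polynomial from
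Lemma~\ref{lem:rigidity}, so that
\[
\cP'=\{p\in\cP:p\mid G(a_p)\}
\]
has at least $P/K$ elements.

Let $q\in\cP$. Its class has at most $|J|/q+1\le2P/K^{14}$ points in
$J$, and it meets the class of every $p\in\cP'$ there. So one of these
points, say $x$, lies in the classes of at least $K^{13}/2$ primes of
$\cP'$. All these primes divide $G(x)$, while
\[
|G(x)|\le\exp(K^5)P^{2K^4}\le\exp(3K^5)<P^{K^{13}/2}.
\]
Therefore $G(x)=0$.

We have shown that every class of the family contains a root of $G$ in
$J$. There are at most $K^4$ roots, so some $x_0\in J$ lies in at least
$\theta P/K^4\ge P/K^5$ of the classes. Since $P/K^5>2P/K^{14}$,
Lemma~\ref{lem:pencil} shows that every class of the family contains
$x_0$.
\end{proof}

\section{The divisor problem}\label{sec:divisor}

\begin{proof}[Proof of Theorem~\ref{thm:divisor}]
Let $n$ be large, and let $\{a+bx:0\le x<L\}$ have the $n$-divisor
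property and height $H\le\exp(\sqrt n)$. The product of the primes up
to $n$ exceeds $H$, so $L\ge2$ and hence $a,b\le H$. Put $g=\gcd(a,b)$
and $J=[0,L-1]\cap\Z$.

A prime $p\le n$ divides some term, so $p\mid b$ implies $p\mid g$.
Thus, for each prime $p\le n$ with $p\nmid g$, the solutions of
$a+bx\equiv0\pmod p$ form a single class $a_p+p\Z$. The classes with
$p\le\sqrt n$ are intersecting in $J$, because a product of two such
primes divides some term.

We begin with \eqref{eq:large-height}. Suppose that
\[
\log H\le(1-\eps)\sqrt n,\qquad
L<n\exp\bigl(-20\sqrt{\log n\log\log n}\bigr).
\]
Since $g\le H$, the prime number theorem gives
\[
\sum_{\substack{\eps\sqrt n/2<p\le\sqrt n\\ p\nmid g}}\log p
\ge\left(\frac\eps2-o(1)\right)\sqrt n.
\]
The range of summation is covered by $O_\eps(1)$ intervals $(P,2P]$
with $\eps\sqrt n/4\le P\le\sqrt n/2$. In one of them, the set $\cP$ of
primes not dividing $g$ has at least $\theta P$ elements, where
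$\theta=c_\eps/\log P$ and $c_\eps\in(0,1]$ depends only on $\eps$.
For these parameters,
\[
P^2\exp\bigl(-28\sqrt{\log P\log(1/\theta)}\bigr)
=n\exp\bigl(-(14\sqrt2+o(1))\sqrt{\log n\log\log n}\bigr).
\]
This exceeds $L$ for large $n$, since $14\sqrt2<20$. By
Theorem~\ref{thm:helly}, the classes of all $p\in\cP$ pass through one
point $x_0\in J$.

Let $q$ be a prime with $\sqrt n/\log n<q\le\sqrt n$. If $q\mid g$,
then $q\mid a+bx_0$. If $q\nmid g$, its class meets the class of every
$p\in\cP$ in $J$, and
\[
\frac Lq+1=o\left(\frac{\sqrt n}{\log n}\right)<|\cP|.
\]
So $q\mid a+bx_0$ by Lemma~\ref{lem:pencil}. The positive integer
$a+bx_0$ is therefore divisible by every prime in
$(\sqrt n/\log n,\sqrt n]$, and $\log H\ge(1-o(1))\sqrt n$. This
contradiction proves \eqref{eq:large-height}.

For \eqref{eq:small-height}, assume that $\log H\le n^\alpha$, and put
\[
P=\frac{\sqrt n}2,\qquad\theta=\frac1{\log n},\qquad
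\tau=\frac5{1-2\alpha},\qquad K=(\log n)^\tau.
\]
The right side of \eqref{eq:small-height} equals $P^2/K^{14}$. Suppose
that $L<P^2/K^{14}$. The interval $(P,2P]$ contains
$(2+o(1))P/\log n$ primes, of which at most $n^\alpha$ divide $g$. The
others form a set $\cP$ with at least $\theta P$ elements, and
\eqref{eq:range} and \eqref{eq:hypothesis} hold for large $n$.
Lemma~\ref{lem:rigidity} gives a polynomial $G$ such that
$p\mid G(a_p)$ for at least
\[
\theta^{4\log P/\log K}P=P^{1-4/\tau}
\ge\tfrac12n^{\alpha+(1-2\alpha)/10}
\]
primes $p\in\cP$. Since $ba_p\equiv-a\pmod p$, each of these primes
divides the integer
\[
R=b^{\deg G}G(-a/b).
\]
On the other hand,
$|R|\le\norm G\,H^{\deg G}\le\exp(K^5+K^4n^\alpha)$, and $K$ is a fixed
power of $\log n$. Hence $R=0$ for large $n$.

Write $a=ga'$ and $b=gb'$. Then $-a'/b'$ is a nonzero root of $G$ in
lowest terms. So $b'$ divides the leading coefficient of $G$, and $a'$
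divides its lowest nonzero coefficient. Thus $a',b'\le\exp(K^5)$, and
\[
1\le a'+b'x\le L\exp(K^5)\le\exp(2K^5)\qquad(x\in J).
\]
Every prime up to $n$ divides $g\prod_{x\in J}(a'+b'x)$. Taking
logarithms gives
\[
(1-o(1))n\le n^\alpha+2K^5L\le n^\alpha+\frac n{2K^9},
\]
which is false for large $n$. This proves \eqref{eq:small-height}.

The last assertion of the theorem follows from \eqref{eq:large-height},
since $\lambda(n,H)$ is nonincreasing in $H$ and is at most $n$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:divisor}]
If $\beta\ge1/2$, the progression $\{1,\ldots,n\}$ meets both bounds
for all large $n$. Let $\beta<1/2$, and fix $\alpha'\in(\alpha,1/2)$.
For large $n$, a progression of height at most $\exp(n^{\alpha+o(1)})$
has height at most $\exp(n^{\alpha'})$. If it has the $n$-divisor
property, its length is at least $n^{1-o(1)}$ by
\eqref{eq:small-height}, and so exceeds $n^{2\beta+o(1)}$.
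\end{proof}

We have not optimized the constants, and we do not know whether
$\lambda(n,\exp(n^\alpha))$ has order exactly $n$ for $\alpha<1/2$.
Our argument uses the fact that the multiples of a prime occupy one
residue class of a single index. It does not decide the Strong Divisor
Conjecture for generalized progressions of higher rank.

\section*{Declaration on the use of AI}
This paper, including its proofs, was written by an AI system. No proof
depends on a computer calculation.

\end{document}
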